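\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\begin{document}
\title{A class of continua at the third projective level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54H05; Secondary 54F15, 54B20, 57N20, 03E15}
\keywords{absorber, chainable continuum, $\delta$-connected continuum, hereditarily decomposable continuum, hyperspace, projective set}

\begin{abstract}
A continuum is $\delta$-connected if any two of its points lie in a hereditarily decomposable subcontinuum. For $3\le n\le\omega$, the $\delta$-connected continua form a $\Pi^1_3$-complete subset of the hyperspace $C(I^n)$, and the nondegenerate ones form a $\Pi^1_3$-absorber. For $n=2$ the family is $\Pi^1_1$-complete. There is an explicitly defined curve whose $\delta$-connectedness is independent of ZFC. The family of continua without nondegenerate hereditarily decomposable subcontinua, previously known to be coanalytic hard, is $\Pi^1_2$-complete, even when restricted to chainable plane continua.
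\end{abstract}

\maketitle

\section{Introduction}
The position of a class of continua in the projective hierarchy tells us how far its definition can be simplified. It is also the first thing needed in order to identify the class topologically by means of absorbing sets. Let $I=[0,1]$ and let $C(I^n)$ be the hyperspace of subcontinua of $I^n$. Many familiar subsets of $C(I^n)$ are Borel, and most of the others that have been classified are coanalytic.

\begin{examples}\label{ex1}
The following families are $\Pi^1_1$-complete:
\begin{enumerate}
\item hereditarily decomposable continua in $I^n$, $n\ge2$~\cite{Da}; for $n\ge3$ the nondegenerate ones form a $\Pi^1_1$-absorber~\cite{Sa},
\item continua in $I^n$, $n\ge2$, which contain no arc~\cite{Da},
\item Suslinian continua and hereditarily locally connected continua~\cite{DM},
\item Wilder continua and hereditarily arcwise connected continua in $I^n$, $n\ge3$~\cite{KK}.
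\end{enumerate}
\end{examples}

\begin{examples}\label{ex2}
The following families are $\Pi^1_2$-complete, by theorems of Ajtai and Becker (see~\cite{Be2} and~\cite[Section 37]{Ke}):
\begin{enumerate}
\item arcwise connected continua in $I^n$, $n\ge3$,
\item simply connected continua in $I^n$, $n\ge4$.
\end{enumerate}
\end{examples}

Recent results on the complexity of connectedness relations can be found in~\cite{HUV}. At the third level, Becker~\cite{Be1} found a natural complete set of sequences of continuous functions. To our knowledge, no previously studied class of continua has been shown to lie beyond the second level.

We determine the exact complexity of two classes obtained from Examples~\ref{ex2}(1) and~\ref{ex1}(2) when arcs are replaced by hereditarily decomposable continua. Each of them turns out to be one full level above its model.

A continuum is \emph{$\delta$-connected} if any two of its points belong to a hereditarily decomposable subcontinuum. Hagopian studied these continua in a series of papers. His earlier name for them, $\lambda$ connected, comes from a related notion of Knaster and Mazurkiewicz~\cite{KM}. He proved that $\delta$-connected nonseparating plane continua have the fixed point property~\cite{H1}, and that a plane continuum is $\delta$-connected if and only if it cannot be mapped onto Knaster's buckethandle continuum~\cite{H2}. The latter condition is coanalytic.

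In Section~\ref{delta} we show that outside the plane the definition of $\delta$-connectedness cannot be simplified at all: for $n\ge3$, the $\delta$-connected continua in $I^n$, and even the one-dimensional ones, form a $\Pi^1_3$-complete set. We also identify the topological type of the family of nondegenerate $\delta$-connected continua as that of a $\Pi^1_3$-absorber. The construction produces a specific curve which is $\delta$-connected if and only if every real is constructible.

Section~\ref{nohd} concerns continua with no nondegenerate hereditarily decomposable subcontinuum. Krupski~\cite{Kr} proved that the tree-like ones form a $\Pi^1_1$-hard family, whereas the definition gives only the upper bound $\Pi^1_2$. We close this gap. The family is $\Pi^1_2$-complete, and it remains so for chainable continua in the plane.

Both results rest on a coding of linear orders by inverse limits of intervals, which is described in Section~\ref{coding}.

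\section{Preliminaries}
Spaces are separable and metrizable, and maps are continuous. We write $\mathbb N=\{0,1,\dots\}$, $D$ is the ternary Cantor set and $\dist$ is the Hausdorff metric. A \emph{curve} is a one-dimensional continuum. An \emph{$\epsilon$-map} is a map whose fibers have diameters less than $\epsilon$, and a continuum is \emph{chainable} if it has an $\epsilon$-map into $I$ for every $\epsilon>0$. Standard facts about continua and dimension are taken from~\cite{Na} and~\cite{En}.

A continuum is \emph{decomposable} if it is the union of two proper subcontinua, and \emph{hereditarily decomposable} if all its nondegenerate subcontinua are decomposable. The decomposable continua form an $F_\sigma$-subset of $C(I^n)$, so the hereditarily decomposable ones form a coanalytic set $\mathcal{HD}(I^n)$. A continuum is \emph{Suslinian} if it has no uncountable disjoint family of nondegenerate subcontinua.

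\begin{observation}\label{obs}\hfill
\begin{enumerate}
\item A continuum which is a countable union of arcs is Suslinian, and a Suslinian continuum is hereditarily decomposable.
\item A continuum which maps onto a nondegenerate indecomposable continuum is not hereditarily decomposable.
\end{enumerate}
\end{observation}

Indeed, in (1) the Baire theorem shows that every nondegenerate subcontinuum contains a subarc of one of the given arcs. A nondegenerate indecomposable continuum has uncountably many disjoint composants, so it is not Suslinian. In (2), a minimal subcontinuum that maps onto the range is indecomposable.

By a \emph{bundle} over a zero-dimensional compactum $T$ we mean a compactum $\mathbf X$ with an open surjection $\mathbf X\to T$ whose fibers $X_t$ are continua. The fibers of an open surjection between compacta vary continuously. Hence an embedding of a bundle in $I^n$ gives a map $T\to C(I^n)$, $t\mapsto X_t$. We need the following form of Bing's embedding theorem~\cite{Bi}, and include the standard argument.

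\begin{proposition}\label{p:plane}
A bundle with chainable fibers embeds in $I^2$.
\end{proposition}
\begin{proof}
Any extension to $\mathbf X$ of an $\epsilon$-map $X_t\to I$ is an $\epsilon$-map over some clopen neighborhood of $t$. Using a finite clopen partition of $T$ and disjoint subintervals of $I$, we get an $\epsilon$-map $\mathbf X\to I$ for each $\epsilon$.

Let $\mathcal E$ be the uniform closure of the set of compositions $ep$, where $p:\mathbf X\to I$ is a map and $e:I\to\mathbb R^2$ is a PL embedding. Fix such $e,p$ and $\epsilon>0$. If $p':\mathbf X\to I$ is an $\eta$-map with $\eta<\epsilon$ small enough, then $p$ is as close as we wish to $up'$ for some PL map $u:I\to I$. Take a PL embedding $\bar e:I^2\to\mathbb R^2$ with $\bar e(s,0)=e(s)$. For small $\theta>0$, the PL embedding $e'(s)=\bar e(u(s),\theta s)$ is close to $eu$, so $e'p'$ is an $\epsilon$-map close to $ep$. Thus the $\epsilon$-maps are open and dense in $\mathcal E$, and $\mathcal E$ contains an embedding by the Baire theorem.
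\end{proof}

Let $\Gamma$ be one of the classes $\Sigma^1_k$, $\Pi^1_k$. A subset $\mathcal A\in\Gamma$ of a Polish space is \emph{$\Gamma$-complete} if every $\Gamma$-subset of $D$ is the preimage of $\mathcal A$ under a map defined on $D$. Such a set is not in the dual class. Let $LO\subset\{0,1\}^{\mathbb N\times\mathbb N}$ be the compact space of strict linear orders on $\mathbb N$ and put
$$W=\{\prec\ \in LO:\text{there is no infinite $\prec$-increasing sequence}\}.$$
This is the set of reversed well-orders, so it is $\Pi^1_1$-complete~\cite[32.B]{Ke}. Consequently, for each $\Sigma^1_2$-set $A\subset D$ there is a map $\phi:D^2\to LO$ such that
\begin{equation}\label{e:phi}
x\in A\quad\text{if and only if}\quad\exists y\in D\ \ \phi(x,y)\in W.
\end{equation}

A closed subset of a Hilbert cube $\mathcal Q$ is a \emph{$Z$-set} if the identity of $\mathcal Q$ is a uniform limit of maps that miss it. A compact set which is a countable union of $Z$-sets is a $Z$-set. As in~\cite{DMM}, a set $\mathcal A\subset\mathcal Q$ is a \emph{$\Gamma$-absorber} if
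\begin{enumerate}
\item $\mathcal A\in\Gamma$,
\item $\mathcal A$ is covered by countably many $Z$-sets,
\item whenever $M\subset I^\omega$ is in $\Gamma$, $K\subset I^\omega$ is compact and $f:I^\omega\to\mathcal Q$ is an embedding with $f(K)$ a $Z$-set, there are embeddings $g$ onto $Z$-sets, arbitrarily close to $f$, with $g|K=f|K$ and $g^{-1}(\mathcal A)\setminus K=M\setminus K$.
\end{enumerate}
Any two $\Gamma$-absorbers in Hilbert cubes correspond under a homeomorphism of the cubes~\cite{DMM}. The space $C(I^n)$ is a Hilbert cube for $n\ge2$~\cite{CS}.

\section{Coding linear orders by chainable continua}\label{coding}
The first reduction of well-foundedness to hereditary decomposability is due to Darji~\cite{Da}. We need one with additional structure, so we construct it from the beginning. Fix $\prec\ \in LO$. The dependence on $\prec$ is shown by a subscript when necessary. Let $\tau(s)$ be the distance from $s\in\mathbb R$ to the nearest even integer.

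\subsection{The continuum $G$}
Define odd integers $r_n$ by recursion and, for an initial segment $B$ of $(\mathbb N,\prec)$, odd integers $t_n(B)$:
$$r_n=1+2\sum_{k<n,\ k\prec n}r_k,\qquad t_n(B)=1+2\sum_{k<n,\ k\in B}r_k.$$
Put $N_n=t_n(\mathbb N)$, so that $N_0=1$ and $N_{n+1}=N_n+2r_n$. Define $f_n:[0,N_{n+1}]\to[0,N_n]$ by
$$f_n(s)=\begin{cases}s&\text{if $s\le r_n$},\\ 2r_n-s&\text{if $r_n\le s\le2r_n$},\\ s-2r_n&\text{if $s\ge2r_n$}.\end{cases}$$
Comparing $B$ with the initial segment $\{k:k\prec n\}$, we see that
\begin{equation}\label{e:cases}
\begin{aligned}
&r_n\le t_n(B)\ \text{ and }\ t_{n+1}(B)=t_n(B)+2r_n&&\text{if $n\in B$},\\
&t_{n+1}(B)=t_n(B)\le r_n&&\text{if $n\notin B$}.
\end{aligned}
\end{equation}
In both cases
\begin{equation}\label{e:inv}
f_n\bigl([0,t_{n+1}(B)]\bigr)=[0,t_n(B)].
\end{equation}

Let $G=\varprojlim([0,N_n],f_n)$ and let $\ell:G\to I$ be the projection $\ell(x)=x_0$. An \emph{edge} is an interval $[j,j+1]$ with $j$ an integer. Each $f_n$ maps edges isometrically onto edges. So a sequence of edges $E_n\subset[0,N_n]$ with $f_n(E_{n+1})=E_n$ determines an arc in $G$, which we call a \emph{strand}. The map $\ell$ takes each strand homeomorphically onto $I$, and the strands cover $G$ by K\"onig's lemma.

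\begin{proposition}\label{p:G}
If $\prec\ \in W$, then $G$ has only countably many strands. If $\prec\ \notin W$, then $G$ contains a nondegenerate indecomposable continuum.
\end{proposition}
\begin{proof}
Say that a strand $(E_n)$ \emph{jumps at $n$} if $E_{n+1}\subset[r_n,3r_n]$. The map $f_n$ is one-to-one on the set of the remaining edges. Hence only countably many strands jump finitely often.

Suppose that a strand jumps at $n$ and at $m>n$, and let $B=\{k:k\prec m\}$. Then $E_m\subset[0,r_m]=[0,t_m(B)]$, so $E_{n+1}\subset[0,t_{n+1}(B)]$ by~\eqref{e:inv}. It follows that $t_{n+1}(B)>r_n$, and~\eqref{e:cases} gives $n\prec m$. Therefore, if $\prec\ \in W$, every strand jumps finitely often.

If $\prec\ \notin W$, there is a nonempty initial segment $B$ without a largest element. By~\eqref{e:inv}, $L=\varprojlim[0,t_n(B)]$ is a nondegenerate subcontinuum of $G$. There are infinitely many $n\in B$ such that $k\prec n$ for all $k\in B$ with $k<n$. For these $n$ we have $t_n(B)=r_n$ and $t_{n+1}(B)=3r_n$. If $L$ is the union of two subcontinua, then the $(n+1)$-st projection of one of them contains $[0,r_n]$ or $[2r_n,3r_n]$, so its $n$-th projection is the whole of $[0,t_n(B)]$. One of the two subcontinua has this property for infinitely many $n$, and so it equals $L$.
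\end{proof}

\subsection{The continuum $H$}
Next we add two rays converging to $G$. Put $u_0=0$ and $u_{n+1}=u_n+2N_n$. Extend $f_n$ to a surjection
$$f_n:[-u_{n+1},N_{n+1}+u_{n+1}]\to[-u_n,N_n+u_n]$$
by the formulas
$$f_n(-s)=N_n-|N_n-s|,\qquad f_n(N_{n+1}+s)=|N_n-s|\qquad(0\le s\le u_{n+1}).$$
Let $H\supset G$ be the inverse limit, and again put $\ell(x)=x_0$. Since $\tau f_n=\tau$, we have $\ell(x)=\tau(x_n)$ for every $n$.

A point outside $[0,N_n]$ has exactly one preimage under $f_n$. It follows that $H\setminus G$ consists of two rays $\alpha,\beta:[0,\infty)\to H$, determined by
$$\alpha(s)_n=s-u_n,\qquad\beta(s)_n=N_n+u_n-s\qquad\text{whenever $u_n>s$}.$$
Put $a=\alpha(0)$ and $b=\beta(0)$. Let $\psi(j)=(1-2^{-j})/2$ for $j\in\mathbb N$ and extend $\psi$ linearly over the edges. Define $\pi:H\to I$ by
$$\pi(\alpha(s))=\psi(s),\qquad\pi(\beta(s))=1-\psi(s),\qquad\pi(G)=\{\tfrac12\}.$$
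Thus $\pi$ is onto, $G$ is its only nondegenerate fiber, $\pi(a)=\ell(a)=0$ and $\pi(b)=\ell(b)=1$.

Call a quadruple $(X,a,b,\ell)$ a \emph{zigzag} if $X$ is a continuum and, for every $\epsilon>0$, there are an odd integer $N$ and an $\epsilon$-map $p:X\to[0,N]$ with $p(a)=0$, $p(b)=N$ and $\ell=\tau p$. In a zigzag, $X$ is chainable and $\ell$ is \emph{light}, that is, nonconstant on each nondegenerate subcontinuum.

\begin{proposition}\label{p:H}\hfill
\begin{enumerate}
\item $(H,a,b,\ell)$ is a zigzag, and $G$ lies in the closure of every tail of $\alpha$ and of $\beta$.
\item If $J\subset I$ is a closed interval and $\frac12\notin J$, then $\ell(\pi^{-1}(J))$ is an interval of length at least $\min\{1,2|J|\}$.
\item The spaces $\mathbf G=\{(\prec,x):x\in G_\prec\}$ and $\mathbf H=\{(\prec,x):x\in H_\prec\}$ are compact. The points $a,b$ depend continuously on $\prec$, and $\pi$ is continuous on $\mathbf H$.
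\item On each of $\mathbf G$ and $\mathbf H$, the map $(\prec,x)\mapsto(\prec,\ell(x))$ is an open surjection onto $LO\times I$. In particular, both spaces are bundles over $LO$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Use the maps $p(x)=x_n+u_n$. The points $x$ with $x_{n+1}\in[-N_n,0)$ belong to $\alpha([u_n,\infty))$ and their $n$-th coordinates fill $(0,N_n]$. This proves the assertion about $\alpha$, and the case of $\beta$ is symmetric.

(2) Each of $[0,\frac12)$ and $(\frac12,1]$ is divided into intervals of lengths at most $\frac14$ which $\ell\pi^{-1}$ maps linearly onto $I$. Either $J$ contains one of them, or at least half of $J$ lies in one of them.

(3) The first $n$ bonding maps depend only on the restriction of $\prec$ to $\{0,\dots,n\}$. This gives compactness, the continuity of $a$ and $b$, and the continuity of $\pi$ off $\mathbf G$. On the open set where $-1<x_n<N_n+1$, a point is either in $\mathbf G$ or has ray parameter greater than $u_n-1\ge2n-1$. So $\pi$ is also continuous at the points of $\mathbf G$.

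(4) Consider the sets $\{(\prec,x):\ \prec\ \in U,\ x_n\in V\}$, where the first $n$ bonding maps are constant on the clopen set $U$ and $V$ is open in the $n$-th interval. They form a base. The bonding maps are onto, so the image of such a set is $U\times\tau(V)$, which is open.
\end{proof}

\section{$\delta$-connected continua}\label{delta}
Denote by $\Delta(I^n)$ the family of all nondegenerate $\delta$-connected continua in $I^n$. Including the singletons would not affect the completeness results below.

\begin{proposition}\label{p:upper}
The family $\Delta(I^n)$ is $\Pi^1_3$ for each $n\le\omega$. The family $\Delta(I^2)$ is $\Pi^1_1$-complete.
\end{proposition}
\begin{proof}
A continuum $X\subset I^n$ is $\delta$-connected if and only if
$$\forall x,y\in I^n\ \exists N\in C(I^n)\ \bigl(x,y\in X\Rightarrow(x,y\in N\subset X\ \wedge\ N\in\mathcal{HD}(I^n))\bigr).$$
This is a $\Pi^1_3$ condition.

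The continua in $I^2$ that can be mapped onto a fixed continuum form an analytic set. So $\Delta(I^2)$ is coanalytic by the theorem of Hagopian~\cite{H2} quoted in the Introduction. By Proposition~\ref{p:H}(1), no proper subcontinuum of $H_\prec$ contains both $a$ and $b$. Hence $H_\prec$ is $\delta$-connected exactly when it is hereditarily decomposable. By Proposition~\ref{p:G} and Observation~\ref{obs}, this happens exactly when $\prec\ \in W$. It remains to embed $\mathbf H$ in $I^2$ by Proposition~\ref{p:plane}.
\end{proof}

To reach the third level we use rays whose remainders are always arcwise connected, but are hereditarily decomposable only for parameters in $W$. The quantifiers are expressed by gluing Cantor sets of such continua, as in the Ajtai--Becker construction.

\begin{proposition}\label{p:curve}
Let $A\subset D$ be a $\Sigma^1_2$-set. There are a curve $X$, a point $o\in X$ and maps $h:X\to I$ and $c:X\setminus\{o\}\to D$ such that $h^{-1}(1)=\{o\}$ and the sets $X_x=\{o\}\cup c^{-1}(x)$ have the following properties.
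\begin{enumerate}
\item The set $X_x\setminus h^{-1}(0)$ is dense in $X_x$. It is a union of rays starting at $o$, each of which is mapped by $h$ homeomorphically onto $(0,1]$.
\item If $x\in A$, then every point of $X_x$ is joined to $o$ by a subcontinuum of $X_x$ which is a countable union of arcs.
\item If $x\notin A$, then some point of $X_x$ is not joined to $o$ by any hereditarily decomposable subcontinuum of $X$.
\end{enumerate}
In particular, $X$ is $\delta$-connected if and only if $A=D$.
\end{proposition}
\begin{proof}
Embed $\mathbf G$ in the face of $I^\omega$ where the first coordinate is $1$, and put
$$R_\prec=G_\prec\cup\{sz:s\in I,\ z\in G_\prec,\ \ell(z)=0\}.$$
We have attached to $G_\prec$ a cone, with vertex $0$, over a zero-dimensional compact set which meets each strand in one point. So $R_\prec$ is an arcwise connected curve. It depends continuously on $\prec$ by Proposition~\ref{p:H}(4). By Proposition~\ref{p:G}, it is a countable union of arcs if $\prec\ \in W$, and is not hereditarily decomposable otherwise.

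For each $k\ge1$, partition $LO$ into finitely many clopen sets on which $R_\prec$ varies by less than $1/k$. For each of them choose a polygonal loop in $I^\omega$, based at $0$ and parametrized by $[\frac1{k+1},\frac1k]$, whose image is within Hausdorff distance $2/k$ of all the corresponding $R_\prec$. The loops define a map $\gamma:LO\times(0,1]\to I^\omega$. The continuum
$$S_\prec=(\{0\}\times R_\prec)\cup\{(t,\gamma(\prec,t)):0<t\le1\}$$
is a compactification of a ray with remainder $R_\prec$.

Take $\phi$ as in~\eqref{e:phi}. The set
$$S=\{(x,y,t,z):x,y\in D,\ (t,z)\in S_{\phi(x,y)}\}$$
is compact. It is one-dimensional because it maps onto $D^2$ with one-dimensional fibers. Let $X$ be obtained from $S$ by collapsing the set $\{t=1\}$ to a point $o$ and, for each $x\in D$, the set $\{(x,y,0,0):y\in D\}$ to a point $p_x$. This decomposition is upper semicontinuous. Each $S_{\phi(x,y)}$ embeds in $X$ as a continuum containing $o$ and $p_x$, so $X$ is a continuum. It is one-dimensional by the countable sum theorem. Let $h$ and $c$ be induced by the coordinates $t$ and $x$. Property (1) is clear.

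Let $x\in A$ and choose $y$ with $\phi(x,y)\in W$. The copy of $S_{\phi(x,y)}$ is a countable union of arcs and contains $o$ and $p_x$. Every other point of $X_x$ is joined by an arc in $X_x$ to $o$ or to $p_x$. This proves (2).

Let $N\subset X$ be any continuum containing $o$ and $p_x$, and let $N'$ be the component of $p_x$ in $N\cap h^{-1}([0,\frac12])$. The map $c$ is constant on $N'$, and $N'$ meets $h^{-1}(\frac12)$ by boundary bumping. So, for each $k\ge3$, the continuum $N'$ has a subcontinuum which $h$ maps onto $[\frac1k,\frac12]$. The coordinate $y$ has a constant value $y_k$ on this subcontinuum. Thus $N$ contains the part $\frac1k\le t\le\frac12$ of the ray indexed by $(x,y_k)$. If $y$ is a cluster point of $(y_k)$, then $N$ contains the part $0<t\le\frac12$ of the ray indexed by $(x,y)$, and hence a copy of $R_{\phi(x,y)}$. For $x\notin A$ this copy is not hereditarily decomposable, which proves (3).

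The last assertion follows from (2), (3) and Observation~\ref{obs}(1).
\end{proof}

\begin{proposition}\label{p:xi}
For each $\Pi^1_3$-set $M\subset I^\omega$ there is a map $\xi:I^\omega\to C(I^3)$ such that every $\xi(q)$ is a curve with $0\in\xi(q)\subset\{0\}\cup(0,1]^3$, and
\begin{enumerate}
\item if $q\in M$, then every point of $\xi(q)$ is joined to $0$ by a subcontinuum which is a countable union of arcs,
\item if $q\notin M$, then $\xi(q)$ is not $\delta$-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
The complement of $M$ is the projection of a $\Pi^1_2$-subset of $I^\omega\times D$. Composing the projection with a surjection $D\to I^\omega\times D$, we obtain a surjection $\kappa:D\to I^\omega$ and a $\Sigma^1_2$-set $A\subset D$ such that
$$q\in M\quad\text{if and only if}\quad\kappa^{-1}(q)\subset A.$$
Apply Proposition~\ref{p:curve} to $A$, fix a metric $d\le1$ on $I^\omega$, and put
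\begin{equation}\label{e:xi}
\xi(q)=\{o\}\cup\{z\in X\setminus\{o\}:h(z)\ge d(\kappa(c(z)),q)\}.
\end{equation}
If $\kappa(x)=q$, then $\xi(q)$ contains $X_x$. Otherwise $\xi(q)\cap X_x$ is $\{o\}$ or a union of arcs starting at $o$. So $\xi(q)$ is a curve, and (1) and (2) hold with $o$ in place of $0$.

The set $\{(q,z):z\in\xi(q)\}$ is closed, so $\xi$ is upper semicontinuous. By Proposition~\ref{p:curve}(1), the points satisfying the strict inequality in~\eqref{e:xi}, together with $o$, are dense in $\xi(q)$. Each of them belongs to $\xi(q')$ for all $q'$ near $q$. Hence $\xi$ is continuous.

Finally, $X$ embeds in the Menger curve in $I^3$. That curve is homogeneous~\cite{An}, so we may send $o$ to $0$. Now apply an invertible matrix with small positive entries.
\end{proof}

\begin{theorem}\label{t:complete}
For $3\le n\le\omega$, the family $\Delta(I^n)$ and the family of $\delta$-connected curves in $I^n$ are $\Pi^1_3$-complete.
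\end{theorem}
\begin{proof}
Both families are $\Pi^1_3$ by Proposition~\ref{p:upper}, since curves form a Borel set. Regard $D$ as a subset of $I^\omega$. By Observation~\ref{obs}(1), the map $\xi|D$ from Proposition~\ref{p:xi} reduces a given $\Pi^1_3$-set $M\subset D$ to each of them.
\end{proof}

\begin{remark}
Suslinian continua form a coanalytic set~\cite{DM}. Therefore the same proof works for continua in which any two points lie in a Suslinian subcontinuum.
\end{remark}

In particular, Hagopian's planar criterion cannot be extended to curves by enlarging the list of forbidden continua in any reasonably definable way.

\begin{corollary}
There are no $\Sigma^1_2$-families $\mathcal F,\mathcal F'\subset C(I^\omega)$ such that a curve is $\delta$-connected if and only if it maps onto no member of $\mathcal F$ and contains no copy of a member of $\mathcal F'$.
\end{corollary}
\begin{proof}
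The relations of mapping onto and of containing a copy are analytic. So such a condition defines a $\Pi^1_2$-subset of $C(I^3)$.
\end{proof}

By Shoenfield's absoluteness theorem, forcing cannot change whether a given continuum belongs to one of the families in Examples~\ref{ex1} and~\ref{ex2}. This fails for $\delta$-connectedness.

\begin{corollary}
There is an explicitly defined curve which, provably in ZFC, is $\delta$-connected if and only if every real is constructible. If ZFC is consistent, it does not decide whether this curve is $\delta$-connected.
\end{corollary}
\begin{proof}
The set $A$ of constructible points of $D$ is lightface $\Sigma^1_2$~\cite[Chapter 25]{Je}. So there is a recursive map $\phi$ for which~\eqref{e:phi} is a theorem of ZFC. The construction in Proposition~\ref{p:curve} becomes explicit if we embed $\mathbf G$ by rescaling its coordinates and always choose the first suitable partition and rational polygonal loop. The resulting curve is $\delta$-connected exactly when $A=D$. This equality holds in the constructible universe and fails after a Cohen real is added.
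\end{proof}

\begin{theorem}\label{t:absorber}
For $3\le n\le\omega$, the family $\Delta(I^n)$ is a $\Pi^1_3$-absorber in $C(I^n)$.
\end{theorem}
\begin{proof}
A nondegenerate indecomposable continuum is irreducible between some two points, so it is not $\delta$-connected. Thus $\Delta(I^n)$ consists of decomposable continua, and these form a countable union of $Z$-sets in $C(I^n)$ for $n\ge3$~\cite{Sa}. It remains to check condition (3) of the definition. We follow the scheme of~\cite{GM} and~\cite{Sa}, using closed balls and a lexicographically extreme point as in~\cite[Section 4]{KS}.

Let $M$, $K$, $f$ be as in that condition and let $0<\epsilon<1$. Use the norm $\|x\|=\max_{i\ge1}|x_i|/i$, and identify $\mathbb R^3$ with the span of the first three unit vectors $e_1,e_2,e_3$. Denote by $\overline B(F,t)$ the closed $t$-neighborhood of $F$ in $I^n$. By~\cite{CN}, there is a homotopy $\Phi$ of the hyperspace of nonempty compact subsets of $I^n$ such that $\Phi(Z,0)=Z$ and $\Phi(Z,t)$ is finite for $t>0$. After a change of parameter, $\dist(Z,\Phi(Z,t))\le t$.

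Take $\xi$ from Proposition~\ref{p:xi}. Let $(i(k))_{k\ge1}$ list every coordinate of $I^\omega$ infinitely often, put $v_k=(4-\frac1k)e_1$, and define
$$\Xi(q)=[0,4]e_1\ \cup\ \bigcup_{k\ge1}\Bigl(v_k+\bigl[0,\tfrac{1+q_{i(k)}}k\bigr]e_2\Bigr)\ \cup\ \bigcup_{k\ge1}\bigl(v_k+4^{-k}\xi(q)\bigr).$$
This is a subcontinuum of $[0,4]^3$ depending continuously on $q$. Its only point with first coordinate $4$ is $4e_1$. The $k$-th copy of $\xi(q)$ meets the closure of the rest of $\Xi(q)$ only at $v_k$. Put
$$\mu(q)=\tfrac1{10}\min\bigl(\{\epsilon\}\cup\{\dist(f(q),f(z)):z\in K\}\bigr),\qquad F(q)=\Phi(f(q),\mu(q)),$$
$$g(q)=\frac1{1+4\mu(q)}\Bigl(\overline B(F(q),\mu(q))\ \cup\ \bigl(F(q)+\mu(q)\Xi(q)\bigr)\Bigr).$$
For $q\notin K$ we have $\mu(q)>0$. The set $\overline B(F(q),\mu(q))$ then contains $f(q)$ and is a finite union of compact convex sets meeting $f(q)$, so it is arcwise connected. Hence $g$ is a map into $C(I^n)$. Moreover, $\dist(g(q),f(q))\le9\mu(q)$. It follows that $g$ is $\epsilon$-close to $f$, that $g|K=f|K$, and that $g(q)\notin f(K)$ for $q\notin K$.

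Fix $q\notin K$ and write $\mu=\mu(q)$ and $\lambda=\mu/(1+4\mu)$. If $x$ is the lexicographically largest point of $F(q)$, then the lexicographically largest point of $g(q)$ is $w=(x+4\mu e_1)/(1+4\mu)$. The point $x+4\mu e_1$ lies in none of the balls and in no other translate of $\mu\Xi(q)$. Therefore
\begin{equation}\label{e:germ}
g(q)\text{ coincides with }w+\lambda(\Xi(q)-4e_1)\text{ in a neighborhood of }w.
\end{equation}
In the plane through $w$ parallel to $e_1$ and $e_2$, this neighborhood shows a comb whose teeth are attached at the distances $\lambda/k$ from $w$, for all large $k$. The reciprocals of consecutive distances differ by $1/\lambda$. So $g(q)$ determines $\lambda$ and the indices of the teeth. Their lengths then determine $q_{i(k)}$ for all large $k$, and hence $q$. Thus $g$ is an embedding.

By~\eqref{e:germ}, no $g(q)$ with $q\notin K$ has the form $\overline B(Z,t)$ with $t>0$. The maps $Z\mapsto\overline B(Z,t)$ show that compact subsets of $g(I^\omega\setminus K)$ are $Z$-sets. Since $f(K)$ is a $Z$-set, so is $g(I^\omega)$.

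If $q\in M\setminus K$, then any two points of $g(q)$ lie in a subcontinuum which is a countable union of arcs, so $g(q)\in\Delta(I^n)$. Let $q\notin M\cup K$. By~\eqref{e:germ}, $g(q)$ contains a copy $V$ of $\xi(q)$ which meets the closure of $g(q)\setminus V$ in a single point. The intersection of $V$ with any subcontinuum of $g(q)$ is therefore connected. As $V$ is not $\delta$-connected, neither is $g(q)$.
\end{proof}

\section{Continua without hereditarily decomposable subcontinua}\label{nohd}
Let $\mathcal N(I^n)$ be the family of continua in $I^n$ that have no nondegenerate hereditarily decomposable subcontinuum. We first sharpen the alternative in Proposition~\ref{p:G} by making $G$ reappear inside every subcontinuum. This is the method of condensation of singularities, which goes back to Janiszewski; its inverse limit form is due to Anderson and Choquet~\cite{AC}. Here it has to be carried out continuously in the parameter, and for continua which may have uncountably many disjoint subarcs.

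\begin{proposition}\label{p:Y}
There is a bundle $\mathbf Y$ over $LO$, with distinct points $\mathbf a_\prec,\mathbf b_\prec\in Y_\prec$ depending continuously on $\prec$, such that
\begin{enumerate}
\item for each $\epsilon>0$ there is an $\epsilon$-map $Y_\prec\to I$ sending $\mathbf a_\prec$ to $0$ and $\mathbf b_\prec$ to $1$,
\item if $\prec\ \in W$, then $Y_\prec$ is hereditarily decomposable,
\item if $\prec\ \notin W$, then no nondegenerate subcontinuum of $Y_\prec$ is hereditarily decomposable.
\end{enumerate}
\end{proposition}
\begin{proof}
For a fixed order put
$$Y=\{(z_0,z_1,\dots)\in H^{\mathbb N}:\ell(z_i)=\pi(z_{i+1})\text{ for all }i\},$$
$\mathbf a=(a,a,\dots)$ and $\mathbf b=(b,b,\dots)$. Define $Y^k\subset H^{k+1}$ by the same equations for $i<k$, and give it the maximum metric. Let $\ell_k(z_0,\dots,z_k)=\ell(z_k)$ and let $\rho_k:Y^{k+1}\to Y^k$ forget the last coordinate. The fiber of $\rho_k$ over $y$ is $\{y\}\times G$ if $\ell_k(y)=\frac12$, and a single point otherwise. So all $Y^k$ and $Y=\varprojlim Y^k$ are continua, and the projections $Y\to Y^k$ are monotone surjections.

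Letting the order vary, we obtain compact spaces $\mathbf Y^k$ and $\mathbf Y$. The map $\mathbf Y^{k+1}\to\mathbf Y^k$ which forgets the \emph{first} coordinate $z_0$ is a pullback of the open surjection $\mathbf H\to LO\times I$, so it is open. By induction, each $\mathbf Y^k\to LO$ is open. Since the projections $\mathbf Y\to\mathbf Y^k$ are onto, $\mathbf Y$ is a bundle.

\begin{claim}\label{c:zigzag}
Each $(Y^k,(a,\dots,a),(b,\dots,b),\ell_k)$ is a zigzag.
\end{claim}
For $k=0$ this is Proposition~\ref{p:H}(1). Take an $\epsilon$-map $p:Y^k\to[0,N]$ and an $\eta$-map $p':H\to[0,N']$ as in the definition of a zigzag. For $(y,z)\in Y^{k+1}$ with $p(y)\in[i,i+1]$, where $0\le i<N$, put
$$p''(y,z)=\begin{cases}iN'+p'(z)&\text{if $i$ is even},\\(i+1)N'-p'(z)&\text{if $i$ is odd}.\end{cases}$$
Recall that $\pi(z)=\tau(p(y))$. If $p(y)$ is an integer $j$, then $z=a$ for even $j$ and $z=b$ for odd $j$, and the applicable formulas all give $jN'$. So $p'':Y^{k+1}\to[0,NN']$ is a well-defined map. It has the required values at the two distinguished points, and $\tau p''=\ell_{k+1}$.

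On a fiber of $p''$ the value $p'(z)$ is constant, so $z$ varies by less than $\eta$. If the fiber lies over a point of $(iN',(i+1)N')$, then $p(y)$ is the unique point of $[i,i+1]$ where $\tau$ equals $\pi(z)$. If it lies over $jN'$, then $z$ is $\eta$-close to $a$ or to $b$, according to the parity of $j$, and $p(y)$ is close to $j$. In both cases the oscillation of $p(y)$ on the fiber tends to $0$ with $\eta$, uniformly in the fiber. Since $p$ is an $\epsilon$-map on a compact space, $p''$ is an $\epsilon$-map for small $\eta$. This proves the claim. Property (1) follows by composing with $Y\to Y^k$ for large $k$ and rescaling.

\begin{claim}\label{c:atomic}
If $L\subset Y^{k+1}$ is a continuum and $\rho_k(L)$ is nondegenerate, then $L=\rho_k^{-1}(\rho_k(L))$.
\end{claim}
We must show that $\{y\}\times G\subset L$ whenever $y\in\rho_k(L)$ and $\ell_k(y)=\frac12$. Let $V$ be a closed neighborhood of $y$ which does not contain $\rho_k(L)$, and let $L'$ be a component of $L\cap\rho_k^{-1}(V)$ meeting $\rho_k^{-1}(y)$. By boundary bumping, $\rho_k(L')$ is nondegenerate. The map $\ell_k$ is light by Claim~\ref{c:zigzag}, so $\ell_k(\rho_k(L'))$ is a nondegenerate interval containing $\frac12$. The set of last coordinates of points of $L'$ is compact, and $\pi$ maps it onto this interval. Hence it contains a tail of $\alpha$ or of $\beta$, and therefore it contains $G$. Thus $L$ meets $V\times\{z\}$ for every $z\in G$. Letting $V$ shrink to $y$ proves the claim.

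Now let $L$ be a nondegenerate subcontinuum of $Y$. Let $L_m$ be its projection to $Y^m$, and let $k$ be the least index for which $L_k$ is nondegenerate. Then $L_k$ is homeomorphic to a subcontinuum of $H$. By Claim~\ref{c:atomic}, $L_{m+1}=\rho_m^{-1}(L_m)$ for $m\ge k$. So, for every $m\ge k$, the continuum $L$ is the full preimage of $L_m$ under the monotone map $Y\to Y^m$.

If $\prec\ \in W$, then $H$ is a countable union of arcs, so $L_k$ is the union of two proper subcontinua. Their preimages decompose $L$. This proves (2).

Let $\prec\ \notin W$. The intervals $J_m=\ell_m(L_m)$, $m\ge k$, are nondegenerate and satisfy $J_{m+1}=\ell(\pi^{-1}(J_m))$. By Proposition~\ref{p:H}(2), some $J_m$ contains $\frac12$. Then $L_{m+1}$ contains a copy of $G$, and so it contains a nondegenerate indecomposable continuum. The preimage of that continuum in $Y$ is a subcontinuum of $L$, which is not hereditarily decomposable by Observation~\ref{obs}(2). This proves (3).
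\end{proof}

\begin{theorem}\label{t:nohd}
For $2\le n\le\omega$, the family $\mathcal N(I^n)$ is $\Pi^1_2$-complete. So are the families of its tree-like members and of its chainable members.
\end{theorem}
\begin{proof}
A continuum belongs to $\mathcal N(I^n)$ if and only if each of its nondegenerate subcontinua lies outside the coanalytic set $\mathcal{HD}(I^n)$. Chainable continua and tree-like continua form Borel sets. Hence all three families are $\Pi^1_2$.

Let $A\subset D$ be a $\Sigma^1_2$-set and take $\phi$ as in~\eqref{e:phi}. By Proposition~\ref{p:plane}, it suffices to find a bundle $\mathbf Z$ over $D$ with chainable fibers, such that $Z_x$ has a nondegenerate hereditarily decomposable subcontinuum exactly when $x\in A$. We arrange the continua $Y_{\phi(x,y)}$, $y\in D$, like the segments of the classical Cantor accordion.

Call a gap $(y^-,y^+)$ of $D$ of length $3^{-k}$ even or odd according to the parity of $k$. In the compact space
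$$\{(x,y,z):x,y\in D,\ z\in Y_{\phi(x,y)}\}$$
identify, for every $x$, the points $\mathbf a$ over $(x,y^-)$ and $(x,y^+)$ if the gap is even, and the two points $\mathbf b$ if it is odd. We call the resulting point the \emph{junction} of the gap. The equivalence relation is closed, because the lengths of the gaps tend to $0$ and $\mathbf a,\mathbf b$ are continuous. So the quotient $\mathbf Z$ is a compactum. The coordinate $x$ is an open map before the identification, hence also after it. The fiber $Z_x$ has a map $\sigma$ with connected fibers onto the arc obtained from $D$ by identifying the two ends of each gap. Thus $Z_x$ is a continuum and $\mathbf Z$ is a bundle.

Fix $x$ and $\epsilon>0$, and measure diameters in $Z_x$. By Proposition~\ref{p:Y}(1), the Tietze theorem and compactness, each $y\in D$ has a neighborhood over which there is an $\epsilon$-map into $I$ sending all the points $\mathbf a$ to $0$ and all the points $\mathbf b$ to $1$. Between any two gaps there are gaps of both parities. So we can choose finitely many gaps, alternately even and odd, which cut $D$ into consecutive pieces $D_0,\dots,D_m$ with such a map $p_i$ over each $D_i$. Use $i+p_i$ and $i+1-p_i$ alternately, so that the junction between $D_{i-1}$ and $D_i$ goes to $i$ from both sides. This defines a $2\epsilon$-map $Z_x\to[0,m+1]$. Hence $Z_x$ is chainable.

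If $x\in A$, then $Z_x$ contains a hereditarily decomposable continuum $Y_{\phi(x,y)}$. For the converse, by Proposition~\ref{p:Y}(3), it is enough to show that each nondegenerate continuum $L\subset Z_x$ contains a nondegenerate subcontinuum of some $Y_{\phi(x,y)}$. This is clear if $\sigma(L)$ is a point, since $L$ then lies in one such continuum, or in two of them joined at a point. Otherwise choose $y\in D$, not an end of a gap, which represents a point strictly between the ends of the arc $\sigma(L)$. The junction of any gap sufficiently close to $y$ separates $Z_x$ between two points of $L$, so it belongs to $L$. Gaps of both parities accumulate at $y$. Therefore $L$ contains both points $\mathbf a,\mathbf b$ of the copy of $Y_{\phi(x,y)}$ over $y$. Chainable continua are hereditarily unicoherent, so $L$ meets this copy in a nondegenerate continuum.
\end{proof}

We leave open whether the decomposable members of $\mathcal N(I^n)$, $n\ge3$, form a $\Pi^1_2$-absorber.

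\end{document}
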